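# Discontinuous Local Entanglement at a Solvable Localization Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics and renormalization group studies suggest that the entanglement entropy of a small subsystem jumps at the many-body localization transition. We prove such a jump for a microscopic Hamiltonian with independent disorder. The model is a kinetically constrained $k$-leg Heisenberg ladder with arbitrarily weak, rapidly decaying random interactions. At infinite temperature its local entanglement is thermal below a critical disorder. For $k\ge3$ the critical point is subthermal, and the eigenstate entropy density drops there from its maximal value to zero. For $k\le2$ the local entanglement is continuous. For $k\ge3$ we also obtain the exact finite-size scaling function, with $\nu=k$ and a crossover only on the thermal side, and prove that the half-chain entropy has volume-law fluctuations among the eigenstates of one sample. The jump also occurs in a clean, strictly nearest-neighbor version of the ladder.

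## I. Introduction

The first thing one asks of a phase transition is whether local quantities change continuously across it. For the transition between many-body localized (MBL) and thermal eigenstates, this has been hard to decide. Grover [1] showed that if the entanglement entropy of a small subsystem is continuous and obeys one-parameter scaling, it must be thermal at criticality. Khemani, Lim, Sheng and Huse (KLSH) [2] found a subthermal plateau in exact diagonalization. They proposed that the entropy jumps, so that the infinite-size limit and the approach to criticality do not commute. They also emphasized that a crossover appears only on the thermal side, and found volume-law fluctuations of the half-chain entropy within a single sample. They cautioned that their sizes were preasymptotic.

The jump was later found in a renormalization group (RG) scheme [3]. It also follows from avalanche theory, in which the critical point is localized [4,5]. These treatments postulate rules for the growth of thermal regions. Rigorous work on random chains mainly concerns strong disorder [6,7]. Closer to our aim, Tu, Li and Das Sarma [8] built a deterministic hierarchical chain with phases that satisfy and violate a weak eigenstate thermalization hypothesis. Kinetically constrained chains provide other tractable transitions, but the freezing transitions of Refs. [9,10] are continuous. We know of no earlier proof of the KLSH jump for a chain with independent disorder.

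Here we give one. We start from the one-sided constraint of conservative East models, whose frozen regions are governed by a random walk staying positive [10,11]. The new ingredient is to couple $k$ such constraints, so that an active region grows only while $k$ walks stay positive together. At criticality its length then has a tail $n^{-k/2}$, and the mean length is finite exactly when $k\ge3$. That a finite mean produces a jump is familiar from wetting models [12]. The remaining task is to control the actual eigenstates on both sides.

Localization in our model is enforced by the constraint. We do not settle the question for the unconstrained chain of Ref. [2].

Section II introduces the model. Section III proves the jump and derives its finite-size scaling, and Section IV treats the half-chain entropy. Section V gives the nearest-neighbor version, and Section VI concludes. Three estimates are proved in the appendices.

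## II. The Model

Each rung $x=1,\dots,L$ carries $k$ spins $\mathbf J_{x,a}$ of magnitude $3/2$, so its dimension is $q=4^k$. Each spin has an independent quenched threshold $\theta_{x,a}$, equal to $+\frac12$ with probability $p\in(0,1)$ and to $-\frac12$ otherwise. Define

$$X_{x,a}=J^z_{x,a}-\theta_{x,a},\qquad h_y=\sum_{x\le y}X_x\in\mathbb Z^k .$$

Inequalities between vectors are componentwise. A rung is *open* if $X_x\ge0$, and $P_x$ projects onto its open states. The Hamiltonian is

$$H=\sum_{x,a}w_{x,a}J^z_{x,a}+\sum_{x,a}P_x\,\mathbf J_{x,a}\!\cdot\!\mathbf J_{x+1,a}\,P_x+\sum_I\lambda_{|I|}G_I , \tag{1}$$

with independent fields $w_{x,a}$ uniform in $[-W,W]$.

The last sum runs over intervals. A $J^z$ configuration *spans* $I=(s,t]$ if $h_y\ge h_s$ for all $s<y<t$. Its *charge* on $I$ is $Q=h_t-h_s$. The configurations on $I$ that span it with charge $Q$ generate a space $\mathcal H_{I,Q}$. On each such space, of dimension $N$, the operator $G_I$ is an independent Gaussian unitary (GUE) matrix $G_{I,Q}$ with density $\propto e^{-N\operatorname{tr}G^2/2}$. It annihilates all other configurations. We assume

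$$0<\lambda_\ell\le1,\qquad \ell^{-1}\ln\lambda_\ell\to0 .$$

An example is $\lambda_\ell=\epsilon e^{-\sqrt\ell}$ with arbitrarily small $\epsilon$. Using a weak random matrix to represent generic interactions goes back to Deutsch [13].

Given a configuration, set $s_0=0$. Let $s_j$ be the first $y>s_{j-1}$ with $h_y\not\ge h_{s_{j-1}}$, or $L$ if there is none. We call the intervals $I_j=(s_{j-1},s_j]$ *bubbles* and denote their charges by $Q_j$.

**Lemma 1.** *(a) The exchange term alone connects all configurations of $\mathcal H_{I,Q}$, so $G_I$ does not enlarge any dynamical sector. (b) The sectors are the spaces $\bigotimes_j\mathcal H_{I_j,Q_j}$. On each of them $H$ is a sum of terms acting within single bubbles. (c) The spectrum of $H$ is almost surely simple.*

*Proof.* (a) Each $X_{x,a}$ ranges over four consecutive integers including $-1,0,1$. Suppose rungs $s+1,\dots,y-1$ are open, $y<t$, and $X_{y,a}<0$. Since $h_y\ge h_s$, some earlier rung has a positive entry in leg $a$. Move one unit from the nearest such rung to $y$. Every hop is allowed. Repeating this opens all rungs of $I$ except possibly the last. Among such configurations each leg is an exclusion process with positive capacities. Packing its units to the left leads to a unique configuration.

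(b) Every off-diagonal term acts on a spanned interval $(s,t]$ and preserves both spanning and charge. The exchange is the case $t-s=2$. If $s_{j-1}\le s<s_j$, then $h_y\ge h_s\ge h_{s_{j-1}}$ for $s<y<t$, before and after the term acts. Hence $(s,t]\subset I_j$, and the bubbles and their charges are conserved. Part (a) gives connectivity.

(c) Within a sector, each bubble has its own GUE term, which removes degeneracies. For two different sectors, take a longest pair $(I,Q)$ that is a bubble of only one of them. By (b) and maximality, $G_{I,Q}$ vanishes on the other. Its continuously distributed trace therefore shifts one spectrum relative to the other. ∎

Eigenstates are thus products over bubbles. To sample one uniformly, choose a uniform configuration, and then choose a uniform eigenvector in each of its bubbles. We write $\mathbb E$ for the average over eigenstates and disorder.

Under this average the $X_{x,a}$ are independent. They equal $-2,-1,0,1,2$ with probabilities $\frac p4,\frac14,\frac14,\frac14,\frac{1-p}4$, so their mean is

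$$\mu=\tfrac12-p .$$

On a semi-infinite ladder, successive bubbles and their eigenvectors are independent and identically distributed until an infinite bubble occurs. The bubble length $\tau$ satisfies $\mathbb P(\tau>n)=u_n^k$, where $u_n$ is the probability that one leg stays nonnegative for $n$ steps. Let $P_\infty=\mathbb P(\tau=\infty)$.

**Lemma 2.** *For $\mu\le0$, $P_\infty=0$. For $\mu>0$, $P_\infty\asymp\mu^k$. At $\mu=0$, $u_n\asymp n^{-1/2}$. For all $n\ge1$,*

$$\mathbb P(n<\tau<\infty)\le Cn^{-k/2}e^{-\mu^2n/16}. \tag{2}$$

The proof is in Appendix A. Constants may depend on $k$ and $W$, and are uniform for $p$ in compact subsets of $(0,1)$. The mean bubble length at $p=\frac12$,

$$\bar\tau=\sum_{n\ge0}u_n^k ,$$

is finite exactly when $k\ge3$.

## III. Local Entanglement Entropy

Let $S_r(p,L)$ be the entanglement entropy, in nats, of $r$ consecutive rungs, averaged over positions, all eigenstates, and disorder. Its thermal value is $r\ln q$.

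### A. A subthermal critical point

**Theorem 1.** *The limit $S_r(p)=\lim_{L\to\infty}S_r(p,L)$ exists for every $r$ and $p$, and has the following properties.*

*(a) For $p<\frac12$, $S_r(p)=r\ln q$.*

*(b) For $p>\frac12$, $S_r(p)<r\ln q$, and $S_r(p)$ is bounded as $r\to\infty$.*

*(c) For $k\ge3$, $S_r$ is continuous on $[\frac12,1)$, and $S_r^c=S_r(\frac12)$ obeys*

$$S_r^c\le\Big(1-\frac{1-(5/8)^k}{\bar\tau}\Big)\,r\ln q,\qquad 
S_r^c\le\begin{cases}C\sqrt r,&k=3,\\ C\ln 2r,&k=4,\\ C,&k\ge5.\end{cases} \tag{3}$$

*(d) For $k\le2$, $S_r$ is continuous at $p=\frac12$ and thermal there.*

For $k\ge3$ the two limits therefore do not commute, even for one rung:

$$\lim_{p\uparrow1/2}\ \lim_{L\to\infty}S_r(p,L)=r\ln q>S_r^c=\lim_{L\to\infty}\ \lim_{p\uparrow1/2}S_r(p,L).$$

By Pinsker's inequality, part (a) also says that local density matrices of typical eigenstates are thermal.

The proof rests on a bound valid for any background Hamiltonian, which we prove in Appendix B.

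**Lemma 3.** *Let $\mathcal H\subset\mathbb C^{d_A}\otimes\mathbb C^{d_B}$ have dimension $N$, with $3\le d_A\le d_B$. Let $H_0$ be Hermitian on $\mathcal H$ with $\|H_0\|\le R$, $R\ge1$, and let $G$ be GUE on $\mathcal H$. For $0<\lambda\le1$, the eigenvectors $\psi_i$ of $H_0+\lambda G$ satisfy, with an absolute constant $C$,*

$$\mathbb E\,\frac1N\sum_iS_A(\psi_i)\ \ge\ \ln\frac N{d_B}-C\ln\frac{5R\ln d_A}{\lambda}.$$

Apply this to a bubble $I$ of length $\ell$ and dimension $N$, and put $D=\ell\ln q-\ln N$. Let $H_0$ contain all terms in the bubble except $\lambda_\ell G_{I,Q}$. There are at most $C\ell^{k+2}$ of them, each of bounded mean norm. By Jensen's inequality, $\mathbb E\ln(1+\|H_0\|)\le C\ln2\ell$. Hence, given the thresholds and the sector, every $A\subset I$ with $|A|\le\ell/2$ satisfies

$$0\le|A|\ln q-\mathbb E\,S(A)\le D+C\ln(2\ell/\lambda_\ell). \tag{4}$$

Next we show that $D$ is small. Fix the thresholds and a rung $x$. The bubble containing $x$ equals a given $(I,Q)$ with probability at most $N/q^\ell=e^{-D}$. For each $\ell$ there are at most $\ell(4\ell)^k$ candidates. Summing over $\ell$ gives, for this bubble,

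$$\mathbb P\big(D>(k+3)\ln4\ell+z\big)\le e^{-z}\qquad(z\ge0). \tag{5}$$

For each bubble define $Y=\sum_VS(V\cap I)$, where $V$ runs over all windows of $r$ consecutive integers. Then $0\le Y\le r\ell\ln q$. Entropy is additive over bubbles, so

$$S_r(p,L)=\frac1L\,\mathbb E\sum_jY_j+O(1/L). \tag{6}$$

**Lemma 4.** *Uniformly in $L$ and $p$,*

$$\frac1L\,\mathbb E\!\!\sum_{j:\,\ell_j\ge n}\!\!(r\ell_j\ln q-Y_j)\ \le\ \varepsilon_r(n):=Cr\sup_{\ell\ge n}\frac{r+\ln(2\ell/\lambda_\ell)}{\ell},$$

*and $\varepsilon_r(n)\to0$ as $n\to\infty$.*

*Proof.* Split a bubble into halves $I_\pm$, whose entropies are equal. The windows form $r$ families, each tiling the line. In each family at most one window meets both halves. Subadditivity therefore gives

$$Y\ge r\,[\,S(I_-)+S(I_+)-r\ln q\,].$$

By (4), the mean deficit of the bubble is at most $Cr[r+D+\ln(2\ell/\lambda_\ell)]$. Distribute this equally among its $\ell$ rungs and apply (5) at each rung. ∎

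*Proof of Theorem 1.* By the renewal theorem, the mean number of bubbles per rung tends to $1/\mathbb E\tau$, read as zero when $\mathbb E\tau=\infty$. A bubble shorter than $n$ has deficit at most $nr\ln q$. Thus, for every $n$,

$$\liminf_{L\to\infty}S_r(p,L)\ge r\ln q-\varepsilon_r(n)-\frac{nr\ln q}{\mathbb E\tau}. \tag{7}$$

For $p<\frac12$ we have $\mathbb E\tau=\infty$, which proves (a). For $k\le2$ the same holds at $p=\frac12$, and Fatou's lemma gives $\mathbb E\tau\to\infty$ as $p\downarrow\frac12$. This proves (d).

In all other cases $\mathbb E\tau<\infty$, and the renewal-reward theorem applied to (6) gives

$$S_r(p)=\mathbb EY/\mathbb E\tau . \tag{8}$$

Each $\mathbb E[Y;\tau=n]$ and each $\mathbb P(\tau=n)$ is a polynomial in $p$. For $k\ge3$, Eq. (2) makes the sums over $n$ converge locally uniformly, which gives continuity.

A bubble of length one has $Y=0$. It occurs with probability $1-u_1^k$, and $u_1=5/8$ at criticality. This gives the strict inequality in (b) and the first bound in (3).

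Finally, a window containing the whole bubble contributes nothing to $Y$. So $Y\le2\tau\min(\tau,r)\ln q$. Inserting this and (2) into (8) gives the remaining bounds. ∎

The jump also survives exponentially decaying interactions. For $\lambda_\ell=e^{-\kappa\ell}$, Eq. (7) gives at least $r(\ln q-C\kappa)$ for all $p<\frac12$. The bounds (3) do not depend on $\lambda_\ell$, so a gap remains for small $\kappa$.

### B. Finite-size scaling

From now on $k\ge3$. Define

$$\xi=\bar\tau/P_\infty\asymp(\tfrac12-p)^{-k}\quad(p<\tfrac12),\qquad \xi=\infty\quad(p\ge\tfrac12).$$

**Theorem 2.** *Let $L\to\infty$ and $p\to\frac12$ with $L/\xi\to y\in[0,\infty]$. Then*

$$S_r(p,L)\to g(y)\,S_r^c+[1-g(y)]\,r\ln q,\qquad g(y)=\frac{1-e^{-y}}y . \tag{9}$$

Here $g(0)=1$ and $g(\infty)=0$. Equation (9) describes a subthermal plateau for $1\ll L\ll\xi$, followed by a rise to the thermal value. On the localized side $y=0$ always, so this quantity shows no crossover there. The exponent $\nu=k$ respects the bound $\nu\ge2$ of Ref. [14].

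*Proof.* Extend the sample to a semi-infinite ladder. Let $T$ be the left endpoint of its infinite bubble, with $T=\infty$ for $p\ge\frac12$. By (2), the finite bubble crossing any given bond $(x,x+1)$, $x\le L$, has mean length at most

$$\sum_{d=1}^L\mathbb E[\tau;\,d<\tau<\infty]\le C\sqrt L , \tag{10}$$

where the length counts as zero if there is no such bubble.

Apply Wald's identity to the sums of $Y$ and of $\tau$ over finite bubbles starting before $L$. With (10), it shows that these bubbles contribute $\sigma_r(p)\,\mathbb E\min(T,L)+O(\sqrt L)$ to $\mathbb E\sum_jY_j$, where

$$\sigma_r(p)=\frac{\mathbb E[Y;\tau<\infty]}{\mathbb E[\tau;\tau<\infty]} .$$

By Lemma 4, the interval $(T,L]$ contributes $r\ln q\;\mathbb E(L-T)_+-o(L)$. Hence, uniformly for $p$ near $\frac12$,

$$S_r(p,L)=\phi\,\sigma_r(p)+(1-\phi)\,r\ln q+o(1),\qquad\phi=\mathbb E\min(T/L,1).$$

Equation (2) holds on both sides of the transition, so $\sigma_r(p)\to S_r^c$ from both sides.

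It remains to find the law of $T$ for $p<\frac12$. Since $T$ is a geometric sum of finite bubble lengths,

$$\mathbb E\,e^{-zT/\xi}=\frac{P_\infty}{P_\infty+\mathbb E[1-e^{-z\tau/\xi};\tau<\infty]} .$$

By (2) and dominated convergence, $\xi\,\mathbb E[1-e^{-z\tau/\xi};\tau<\infty]\to z\bar\tau$. The transform therefore tends to $1/(1+z)$. Thus $T/\xi$ converges to a unit exponential variable, and $\phi\to\int_0^1e^{-yu}du=g(y)$. ∎

## IV. Variance of the Half-Chain Entanglement Entropy

Let $L$ be even, let $S$ be the entropy across the middle bond, and put $S_T=\frac L2\ln q$. We separate the fluctuations as KLSH did, but keep the cut fixed. Thus $\Delta^{\rm states}$ is the standard deviation of $S$ over the eigenstates of one sample, averaged over samples. Likewise $\Delta^{\rm samples}$ is the standard deviation over samples of the eigenstate mean.

**Theorem 3.** *At fixed $p$, $\mathbb ES/S_T$ tends to $1$ for $p<\frac12$ and to $0$ for $p\ge\frac12$. In the limit of Theorem 2 with $0<y<\infty$, put $m=1-g(y/2)$. Then*

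$$\frac{\mathbb ES}{S_T}\to m,\qquad\frac{\Delta^{\rm states}}{S_T}\to\sqrt{1-\frac{4m}y-m^2}>0,\qquad\frac{\Delta^{\rm samples}}{S_T}\to0 .$$

*Proof.* If $T\ge L/2$, Eq. (10) bounds the contribution to $\mathbb ES$ by $C\sqrt L$. If $T<L/2$, then $S$ is the entropy of $(T,L/2]$ inside the bubble $(T,L]$. By (4) and (5), it falls short of $(L/2-T)\ln q$ by $o(L)$ on average. Therefore, uniformly for $p$ in compact sets,

$$\mathbb E\,\big|S/S_T-(1-2T/L)_+\big|\to0 . \tag{11}$$

This proves the claims at fixed $p$.

Appendix C shows that the exponential law of $T$ holds even with the thresholds fixed. That is, for every $z>0$,

$$\mathbb P(T\ge z\xi\mid\theta)\to e^{-z}\quad\text{in probability as }p\uparrow\tfrac12 . \tag{12}$$

Given $\theta$, the variable $T$ is independent of the other couplings. By (11) and (12), the first two moments of $S/S_T$ in a given sample converge in $L^1$ to those of $(1-2\mathcal E/y)_+$, with $\mathcal E$ a unit exponential variable. These moments are the constants $m$ and $1-4m/y$. ∎

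The volume-law variation between eigenstates has a simple origin here. Different eigenstates of one sample start their infinite bubble at macroscopically different places.

## V. A Strictly Nearest-Neighbor Version

The jump does not require the terms $G_I$. Put the ladder on a ring, set $\theta\equiv\frac12$, and keep only the exchange term in (1). Weight the eigenstates by $\rho\propto\exp(b\sum J^z)$, which commutes with $H$. The $X_{x,a}$ are again independent. Their mean increases with $b$ and vanishes at a unique $b_c$, and Lemma 2 applies. Let $s(b)$ be the entropy of one rung in $\rho$.

Degeneracies now require a choice of basis. We diagonalize $H$ within each sector. We take product eigenstates in sectors that split into bubbles, and momentum eigenstates in translation-invariant sectors.

**Theorem 4.** *Let $k\ge3$. For $b>b_c$, the mean entropy of $r$ rungs tends to $r\,s(b)$ as $L\to\infty$. For $b_c-1\le b\le b_c$, its upper limit is at most $\min\{r[s(b)-c],\,C\sqrt r\}$, with $c>0$ independent of $b$ and $r$.*

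*Proof.* Let $b>b_c$. With probability tending to one, $T\le\sqrt L$ and each component of $h_L$ is at least $\mu L/2$. The whole ring, read from $T$, is then spanned with charge $Q\ge0$. By Lemma 1(a), the sector contains every configuration of charge $Q$ whose rungs are all open. It is therefore translation invariant.

We now use the standard argument of Ref. [15]. In a momentum eigenstate, a local observable $O$ has the same expectation as its translation average $\bar O$. With $o=\operatorname{tr}\rho O$, the weighted mean of $|\langle\bar O\rangle-o|^2$ is at most $\operatorname{tr}\rho(\bar O-o)^2=O(1/L)$. Local density matrices thus converge to the thermal ones.

Let $b\le b_c$. The probability that some arc of length $L$ is spanned is at most $L\,\mathbb P(\tau\ge L)\to0$. When none is, the maximal spanned arcs tile the ring, because overlapping spanned arcs have a spanned union. Each has $Q\not\ge0$, so the proof of Lemma 1(b) applies to them.

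The bond $(x,x+1)$ lies inside a bubble exactly when some $(x-n,x+1]$ is spanned. Values $n>n_0$ contribute probability at most $\sum_{n>n_0}\mathbb P(\tau>n)$, on the ring as on the line. The local bubble statistics therefore converge to those of the stationary renewal process.

Only bubbles crossing the ends of a window contribute to its entropy. This gives the bound $2\ln q\;\mathbb E[\tau\min(\tau,r)]/\mathbb E\tau\le C\sqrt r$.

A rung is a bubble by itself with limiting probability $f=\mathbb P(\tau=1)/\mathbb E\tau$. It is then in a pure state, distributed as $X$ conditioned on $X\not\ge0$. Let $s_0>0$ be the entropy of that distribution. By concavity, the remaining cases contribute at most $s(b)-fs_0$ to the mean one-rung entropy. The product $fs_0$ is bounded below on the stated range, and subadditivity extends the bound to $r$ rungs. ∎

## VI. Concluding Remarks

We have proved that local eigenstate entanglement can jump at a localization transition with a diverging length. The same family realizes Grover's continuous, thermal critical point for $k\le2$ and the KLSH discontinuity for $k\ge3$. Locality and strong subadditivity alone therefore cannot decide between the two. Here the outcome is decided by whether the mean size of a critical thermal inclusion is finite.

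For $k\ge3$, the plateau, the one-sided crossover and the volume-law variation between eigenstates all survive in the scaling limit. Two other features of Ref. [2] do not appear. At the crossover the thermal region is one contiguous block, unlike their sparse backbone, and sample-to-sample fluctuations are subleading.

Two problems remain open. We have not shown that the localized phase survives perturbations that break the constraint. Also, our proof of thermalization with quenched disorder uses the terms $G_I$, while the nearest-neighbor proof uses translation invariance. Obtaining the jump with quenched disorder and strictly finite range is the natural next step.

## Appendix A: Proof of Lemma 2

We use only that the steps are independent and identically distributed, lie in $\{-2,\dots,2\}$, and take the values $\pm1$ with probabilities bounded below. Let $\tau_1$ be the first time that one leg becomes negative.

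Suppose $\mu=0$, and stop the walk when it leaves $[0,R]$. Optional stopping for $h$ shows that it exits upward with probability at most $2/R$. Optional stopping for $h^2$ bounds the mean exit time by $(2R+8)/\operatorname{Var}X$. Taking $R=\sqrt n$ gives $u_n\le Cn^{-1/2}$. The matching lower bound is classical for centered walks of finite variance [16].

For general $\mu$, let $\varphi=\min_\beta\mathbb Ee^{\beta X}$. Hoeffding's lemma gives $\varphi\le e^{-\mu^2/8}$. The minimizer $\beta_*$ is bounded and has sign opposite to $\mu$. The tilted step law $\mathbb P_0=\varphi^{-1}e^{\beta_*X}\mathbb P$ is centered, and on paths of $n$ steps

$$\mathbb P=\varphi^ne^{-\beta_*h_n}\,\mathbb P_0 .$$

The exponential is at most one on $\{\tau_1>n\}$ if $\mu<0$, and on $\{\tau_1=n\}$ if $\mu>0$. In both cases,

$$\mathbb P(n<\tau_1<\infty)\le\varphi^n\,\mathbb P_0(\tau_1>n)\le Cn^{-1/2}e^{-\mu^2n/8}.$$

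For $\mu>0$, the equation $\mathbb Ee^{-\gamma X}=1$ has a positive root $\gamma\asymp\mu$. Stopping the martingale $e^{-\gamma h_n}$ at $\tau_1$ gives $e^{-2\gamma}\le\mathbb P(\tau_1<\infty)\le e^{-\gamma}$. Hence $P_\infty\asymp\mu^k$ and $u_n\le C(\mu+n^{-1/2})$.

Finally, $\mathbb P(n<\tau<\infty)\le k\,u_n^{k-1}\,\mathbb P(n<\tau_1<\infty)$. Absorbing powers of $|\mu|\sqrt n$ into the exponential proves (2). ∎

## Appendix B: Proof of Lemma 3

We use two published results.

- For $d_A\ge3$, the entropy $S_A$ is Lipschitz on the unit sphere with constant at most $\Lambda=5\ln d_A$ [17].
- On a product of unitary groups of dimensions at least $M$, with Haar measure and the Hilbert–Schmidt metric, a $K$-Lipschitz function obeys $\mathbb P(F-\mathbb EF\ge t)\le e^{-Mt^2/12K^2}$ [18]. Hence $\mathbb Ee^{z(\mathbb EF-F)}\le e^{Cz^2K^2/M}$.

*Rounding the spectrum.* Divide $[-R,R]$ into $m$ equal intervals. Move each eigenvalue of $H_0$ to the midpoint of its interval, obtaining $H_1$. The relative entropy of the law of $H_0+\lambda G$ with respect to that of $H_1+\lambda G$ is

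$$\mathcal D=\frac{N\operatorname{tr}(H_0-H_1)^2}{2\lambda^2}\le\frac{N^2R^2}{2\lambda^2m^2}.$$

Call an eigenspace of $H_1$ *large* if its dimension is at least $M=N/(m\Lambda^2)$. The other eigenspaces have total dimension at most $N/\Lambda^2$. Let $\mathcal U$ be the product of the unitary groups of the large eigenspaces. The law of $H_1+\lambda G$ is invariant under conjugation by $\mathcal U$.

*The mean over $\mathcal U$.* Fix any orthonormal basis $\psi_i$ of $\mathcal H$, and put $F(U)=N^{-1}\sum_iS_A(U\psi_i)$. This function is $\Lambda/\sqrt N$-Lipschitz on $\mathcal U$.

Let $\chi_i$ be the normalized projection of $\psi_i$ onto the large eigenspaces, chosen arbitrarily in them if the projection vanishes. The mean of $\|\psi_i-\chi_i\|$ over $i$ is at most $\sqrt2/\Lambda$. Replacing $\psi_i$ by $\chi_i$ therefore changes $F$ by at most $\sqrt2$.

For Haar-random $U$, we can write $U\chi_i=\sum_jc_j\eta_j$. Here $\sum_j|c_j|^2=1$, and $\eta_j$ is a uniform unit vector in the $j$th large eigenspace. If that space has projector $\Pi$ and dimension $M_j$, the mean purity of $\eta_j$ is

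$$\frac{\operatorname{tr}(\operatorname{tr}_B\Pi)^2+\operatorname{tr}(\operatorname{tr}_A\Pi)^2}{M_j(M_j+1)}\le\frac{2d_B}M .$$

Purity is the fourth power of the Schatten 4-norm of the coefficient matrix. Since $\sum_j|c_j|\le\sqrt m$, Minkowski's inequality bounds the mean purity of $U\chi_i$ by $2m^2d_B/M$. Entropy is at least minus the logarithm of purity, so Jensen's inequality gives

$$\mathbb E_UF\ge F_0:=\ln(N/d_B)-\ln(2m^3\Lambda^2)-\sqrt2 .$$

*Changing the measure.* Now let $F$ denote the mean eigenvector entropy of the random matrix. For $H_1+\lambda G$, invariance and concentration give, for $z>0$,

$$\mathbb E_1e^{z(F_0-F)}\le e^{Cz^2m\Lambda^4/N^2}.$$

For $H_0+\lambda G$, the Gibbs variational inequality then gives

$$z\,\mathbb E(F_0-F)\le\mathcal D+Cz^2m\Lambda^4/N^2 .$$

Choose $z=N^2/(m\Lambda^4)$ and $m=\lceil R^2\Lambda^4/\lambda^2\rceil$. Then $\mathbb E(F_0-F)\le C+\frac12$, which proves the lemma. ∎

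## Appendix C: Proof of Eq. (12)

The mean of $\mathbb P(T\ge z\xi\mid\theta)$ tends to $e^{-z}$ by Section III B. We show that its variance vanishes. Take two independent configurations with the same thresholds, and mark the second with a prime.

*Two replicas rarely survive together.* Let $f(\theta)$ be the conditional probability that one leg survives $n=\lfloor\mu^{-2}\rfloor$ steps. At $p=\frac12$ write

$$X_x=\tfrac12(\alpha_x+\alpha_x^*)+\zeta_x ,$$

with three independent uniform signs and $\alpha_x=-2\theta_x$. The survival indicator $F$ is symmetric under each exchange $\alpha_x\leftrightarrow\alpha_x^*$. So every Fourier coefficient of $f$ of degree $d$ occurs $2^d$ times among the degree-$d$ coefficients of $F$. Bonami's inequality [19] then gives

$$\mathbb E_{1/2}f^2\le\sum_{B}2^{-|B|}\hat F(B)^2\le\|F\|_{3/2}^2=u_n^{4/3}\le C\mu^{4/3}.$$

The likelihood ratio of the thresholds at $p$ relative to $\frac12$ is a product of $n$ factors $1\pm2\mu$. Its eighth moment is bounded because $n\mu^2\le1$. Since $f\le1$, Hölder's inequality gives

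$$\mathbb E_pf^2\le C(\mathbb E_{1/2}f^2)^{7/8}\le C\mu^{7/6}. \tag{13}$$

*Reduction to local events.* By the proof of Lemma 1(b), $T$ is the first $s$ with $h_y\ge h_s$ for all $y>s$. Put $n_1=\lceil\mu^{-2}\ln^2\mu\rceil$, and let $A_s$ be the event that $h_y\ge h_s$ for $s<y\le s+n_1$. Lemma 2 gives $\mathbb P(A_s)\le C\mu^k$. It also shows that, up to an event of vanishing probability, $T\ge z\xi$ exactly when no $A_s$ with $s<z\xi$ occurs.

Divide these starting points into $K$ blocks of length $M=\lceil\mu^{-5/2}\rceil$. Discard the last $n_1$ points of each block and any incomplete block. Since $n_1\ll M\ll\xi$, the expected number of discarded events tends to zero. The retained events in different blocks involve disjoint rungs and are independent.

Let $a_1$ be the probability that a block contains a retained event in the first replica. Let $a_2$ be the probability that it contains one in both. Up to $o(1)$, the variance we seek is

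$$(1-2a_1+a_2)^K-(1-a_1)^{2K}\le Ka_2\le C\xi\sum_{d=0}^M\mathbb P(A_0\cap A'_d).$$

We bound the summand in two ways. Cauchy–Schwarz over $\theta$, independence of the legs, and (13) give $C\mu^{7k/6}$ for every $d$. For $d\ge1$, the event $A'_d$ is independent of the first $d$ rungs, so the summand is also at most

$$\mathbb P\big(\tau>\min(d,n_1)\big)\,\mathbb P(A_d')\le C(d^{-k/2}+\mu^k)\,\mu^k .$$

Use the first bound for $d\le\mu^{-1/3}$ and the second for larger $d$. As $\xi\asymp\mu^{-k}$ and $k\ge3$,

$$Ka_2\le C\big(\mu^{k/6-1/3}+\mu^{1/6}+\mu^{k-5/2}\big)\to0 .\qquad∎$$
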